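# Exactly Distribution-Free Tests Attaining the Parametric Power Envelope in Multiple-Output Regression and MANOVA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Center-outward ranks yield distribution-free and efficient tests in multiple-output regression when the null hypothesis specifies all slopes and the design satisfies Noether's condition. We show that distribution-freeness and efficiency can be combined without either restriction. For any linear hypothesis on the slopes, we construct a test that has exact size $\alpha$ at every sample size, under every exchangeable error distribution. The test does not use the error density. Yet its weighted average power is asymptotically the largest that can be achieved when the density is known, at all densities with finite Fisher information and finite fourth moments. This holds for *every* sequence of designs with a fixed number of columns, including those for which local asymptotic normality fails. It still holds with $o(n)$ further nuisance covariates, provided that a weighted average of their leverages tends to zero. Under Noether's condition, a simpler test is locally asymptotically maximin, and the leverage condition is necessary for reaching the Fisher bound at any non-Gaussian density.

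## 1 Introduction

The usual question put to a linear model is whether some covariates matter once others have been accounted for. Analysis of covariance, interactions in MANOVA, and inference on a single coefficient all have this form. The null hypothesis then involves two nuisances: the error density and the unspecified slopes. Under Gaussian errors, the $F$ test and its multivariate versions handle both. We ask whether a test can be exactly valid under all error distributions and still have the power available to someone who knows the density.

### 1.1 Rank-based and adaptive tests

Hallin, Hlubinka and Hudecová (2020), henceforth HHH, extend the theory of Hájek and Šidák (1967) to multiple-output regression by means of center-outward ranks and signs. Their tests are distribution-free, and efficient at a density chosen in advance. Deb, Bhattacharya and Sen (2021) bound the relative efficiencies of such tests, and Hallin, Werker and Zhou (2026) develop a general theory of efficient distribution-free inference. Exact validity in this approach requires the null hypothesis to specify all slopes.

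With nuisance slopes, one can use aligned ranks (Puri and Sen, 1985), regression rank scores (Gutenbrunner et al., 1993), or permuted residuals (Freedman and Lane, 1983). These methods are in general only asymptotically valid. The finite-sample guarantee, which is the main argument of HHH against pseudo-Gaussian tests, is lost.

Adaptation to an unknown density goes back to Stein (1956), Hájek (1962), Stone (1975) and Bickel (1982); see Feng et al. (2026) for recent work. That theory relies on local asymptotic normality (LAN), and hence on the absence of influential observations. When the number of covariates grows, nonlinear statistics also acquire a bias (Huber, 1973; Portnoy, 1985; Mammen, 1989).

### 1.2 Exact tests

The closest earlier work is that of Lei and Bickel (2021). Their cyclic permutation test is exact for general linear hypotheses under exchangeable errors. It uses linear statistics, and its power depends on an ordering of the rows, which they find by heuristic search. Wen, Wang and Wang (2025) project on the orthogonal complement of the original and permuted designs, and obtain valid tests with optimal detection rates. Guan (2024) uses a related augmentation, with size at most $2\alpha$. Li, Zhou and Zhang (2026) study the choice of the permutation group.

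We borrow the cyclic group and the projection from these papers. To our knowledge, no exact test has been shown to attain the known-density power envelope in the presence of general nuisance covariates.

### 1.3 A motivating example

Suppose that only the first unit is treated, so that the tested covariate is the indicator of row 1. Settings with few treated units are common in policy evaluation (Conley and Taber, 2011). Noether's condition fails, and the $F$ test does not in general have the right asymptotic size.

A statistician who knew the density $f$ and all nuisance slopes would apply the Neyman–Pearson test of $f$ against $f(\cdot-\tau)$ to a single residual. Our main result gives an exactly distribution-free test with the same limiting power, using neither piece of knowledge. There may be $o(n)$ nuisance covariates, as long as the leverage of row 1 among them tends to zero.

### 1.4 Outline of the paper

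Section 2 shows that any low-dimensional subspace is almost orthogonal to its shifts under a suitable cyclic permutation. Section 3 describes the model, the power envelope, and the aligned residuals. Section 4 shows that the shifts of these residuals act as a training sample from which an optimal test can be learned. The main result is Proposition 5.1. Propositions 5.2 and 5.3 deal with Noether designs. All proofs are in the Appendix.

## 2 Nearly orthogonal cyclic shifts

Throughout, $|\cdot|$ is the Euclidean or Frobenius norm, $\|\cdot\|$ the operator norm, and a prime denotes transposition. We write $P_V$ for the orthogonal projection on $V$, and $y_i$ for the $i$th row of a matrix $y$, regarded as a column vector. A permutation $g$ acts by $(gy)_{g(i)}=y_i$.

**Proposition 2.1.** *Let $\mathcal L$ be a subspace of $\mathbf 1^\perp\subset\mathbb R^n$ and let $m\ge2$. There is a permutation $g$ with $g^m=\mathrm{id}$ such that*
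$$|x'g^sy|\le 5m\,(\dim\mathcal L/n)^{1/2}\,|x|\,|y|,\qquad x,y\in\mathcal L,\quad 0<s<m .$$

See Appendix A.1 for the proof, which rests on the interlacing families of Marcus, Spielman and Srivastava (2018). Nothing is assumed about the leverages of $\mathcal L$.

## 3 Multiple-output linear models

### 3.1 The model

The $n\times d$ observation satisfies
$$Y=X\beta+Z_1\gamma_1+Z_2\gamma_2+\varepsilon ,$$
and we test $H_0:\beta=0$. Any linear hypothesis on the slopes can be put in this form. The design $(X,Z_1,Z_2)$ is deterministic, with full column rank $r$. The dimension $d$ and the numbers $q$ and $p_1$ of columns of $X$ and $Z_1$ are fixed, and $Z_1$ may be empty. The block $Z_2$ contains the column $\mathbf 1$, and its width may grow with $n$.

Orthonormalize the design in the order $Z_2,Z_1,X$. Let $B_1$ and $U$ be the blocks obtained from $Z_1$ and $X$. Put $B=(U,B_1)$ and $k=q+p_1$, and let $b_i$ be the rows of $B$, numbered so that $|b_1|\ge|b_2|\ge\cdots$. The model becomes
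$$Y=B\theta+v+\varepsilon,\qquad B\theta=U\tau+B_1\zeta,\qquad \tau=U'X\beta ,$$
where the columns of $v$ lie in $\operatorname{col}Z_2$. The null hypothesis is $\tau=0$, and fixed values of $\tau$ are the local alternatives. Let $h_i$ be the diagonal entries of $P_{\operatorname{col}Z_2}$.

**Assumption 3.1.** $\displaystyle\eta:=\frac rn+\sum_{i=1}^n|b_i|^2h_i\to0$.

If $r$ is fixed, take $Z_2=\mathbf 1$. Then $\eta=(r+k)/n$, so the assumption holds for **all** designs. It also holds, whatever $X$ and $Z_1$, if $Z_2$ satisfies Huber's condition $\max_ih_i\to0$.

**Assumption 3.2.** The $\varepsilon_i$ are i.i.d. with density $f$, $\mathrm E|\varepsilon_1|^4<\infty$, and $f^{1/2}$ has a square-integrable weak gradient.

Write $\varphi=-\nabla f/f$ and $\mathcal I=\mathrm E\,\varphi(\varepsilon_1)\varphi(\varepsilon_1)'$. The matrix $\mathcal I$ is automatically positive definite. Both assumptions concern power only.

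### 3.2 The parametric power envelope

Without Noether's condition, limit experiments need not be Gaussian, and no single test is canonical. We therefore fix $\alpha\in(0,1)$ and a probability measure $\nu$ on the values of $\tau$, and compare weighted average powers.

Consider an oracle who knows both $f$ and $v$, so that we may take $v=0$. The best this oracle can guarantee is
$$\pi_n^*(f,\nu):=\sup\Big\{\int\inf_\zeta\mathrm E_{\tau,\zeta,f}\,\phi\ \nu(d\tau)\ :\ \phi\text{ a test with }\sup_\zeta\mathrm E_{0,\zeta,f}\,\phi\le\alpha\Big\}.$$
Point masses $\nu$ give the pointwise power envelope.

### 3.3 Aligned residuals

Let $\ell_i=h_i+|b_i|^2$ be the leverages of the full design, and let $A=\{i:\ell_i>\eta^{1/2}\}$. Let $\mathcal L$ be spanned by the centered versions of the design columns, of the unit vectors $e_i$ with $i\in A$, and of the vector $(|b_i|)_{i\le n}$.

Put $m=2+\lfloor|\log\eta|\rfloor$ and take $g$ from Proposition 2.1. Define
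$$W=\sum_{s=0}^{m-1}g^s\operatorname{col}(Z_1,Z_2),\qquad N=I-P_W,\qquad R=NY .$$
Also put $M=I-B_1B_1'$ and $P=M-N$. Both are orthogonal projections. Call a quantity *negligible* if it is $O(m^a\eta^b)$ for some $a,b>0$. A negligible quantity tends to zero even after multiplication by any power of $m$.

**Proposition 3.1.** *(i) The matrix $R$ does not depend on $(\zeta,v)$. A test $\phi(R)$ satisfying $m^{-1}\sum_s\phi(g^sR)\equiv\alpha$ has size exactly $\alpha$ whenever the rows of $\varepsilon$ are exchangeable.*

*(ii) Under Assumption 3.1, the following quantities are negligible:*
$$\omega:=\sum_i|b_i|^2P_{ii}+|PB|^2,\qquad \varrho:=\max_{0<s<m}\Big\{|B'g^sB|^2+\sum_i|b_i|^2|b_{g^s(i)}|^2\Big\}.$$

See Appendix A.2 for the proof.

## 4 Asymptotic representation and candidate tests

A constant added to the errors changes neither $R$ nor $\pi_n^*$. From now on, the errors are therefore taken to be centered.

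### 4.1 Linear statistics

**Proposition 4.1 (Asymptotic representation).** *Let the $\varepsilon_i$ be i.i.d. and centered, with $\mathrm E|\varepsilon_1|^4\le C_4$. Let $\psi:\mathbb R^d\to\mathbb R$ be smooth, with derivatives of orders one to three bounded by one. Let $a$ be a column of $B$, or such a column with all entries but one replaced by zero, and put $S(y)=\sum_ia_i\psi(y_i)$. There is a number $\mathfrak d$ such that, for every deterministic $n\times d$ matrix $\mu$,*
$$\mathrm E\{S(N\varepsilon+\mu)-S(M\varepsilon+\mu)-\mathfrak d\}^2\le C(1+|\mu|^2)\,\omega ,$$
*where $C$ depends only on $d$, $k$ and $C_4$.*

See Appendix A.3 for the proof. Poincaré-type inequalities were used for fixed-design M-estimators by Lei, Bickel and El Karoui (2018).

The bias $\mathfrak d$ need not be small. However, it is the same for all $m$ shifts of the residuals, so centering over the shifts removes it.

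### 4.2 Candidate tests

Let $\psi_1,\psi_2,\dots$ list the arctangents of the $d$ coordinates of $y$, followed by $\sin(t'y)$ and $\cos(t'y)$ for $t\in\mathbb Q^d$.  Rescale each so that it and its first three derivatives are bounded by one. By uniqueness of Fourier transforms, their span is dense in $L^2$ of any probability measure.

Let $\Psi_J(y)$ collect the statistics
$$\sum_{l=1}^nb_l\psi_j(y_l)\quad\text{and}\quad b_i\psi_j(y_i),\qquad i,j\le J ,$$
with $b_i=0$ for $i>n$. Uniformly over designs, $\Psi_J$ is Lipschitz. Since $B'\mathbf 1=0$, the vector $\Psi_J(\varepsilon)$ is also uniformly bounded in $L^2$.

A *candidate* is a triple $c=(J,\Xi,\sigma)$. Here $J$ and $\sigma$ are positive integers. The function $\Xi$ belongs to a fixed countable family of $[0,1]$-valued Lipschitz functions, dense for locally uniform convergence among the continuous ones. Number the candidates $1,2,\dots$, starting with one for which $\Xi\equiv0$.

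With $\mathcal N_\sigma$ the law of a $p_1\times d$ matrix of independent $\mathcal N(0,\sigma^2)$ entries, put
$$t_c(y,z)=\int\Xi\big(\Psi_J(y+B_1\zeta)-z\big)\,\mathcal N_\sigma(d\zeta).$$
The *ideal power function* of $c$ is
$$\pi_c(\tau)=\mathrm E\,t_c(M\varepsilon+U\tau,z_J),\qquad z_J=\mathrm E\,\Psi_J(M\varepsilon).$$
It depends on the unknown error law. Its observable counterparts are built from $\bar\Psi_J=m^{-1}\sum_s\Psi_J(g^{-s}R)$:
$$\hat t_{c,s}(\tau)=t_c(g^{-s}R+U\tau,\bar\Psi_J),\qquad \hat\alpha_c=\frac1m\sum_s\hat t_{c,s}(0),\qquad \hat\pi_c=\frac1m\sum_s\int\hat t_{c,s}\,d\nu .$$

**Proposition 4.2 (Size and power can be estimated).** *Fix $c$. Consider any sequence of designs with $\eta\to0$, any sequence of centered i.i.d. error laws with bounded fourth moments, and any bounded sequence of true values $\tau_0$. Then*
$$\mathfrak e_c:=\mathrm E|\hat\alpha_c-\pi_c(0)|+\mathrm E\Big|\hat\pi_c-\int\pi_c\,d\nu\Big|+\big|\mathrm E\,\hat t_{c,0}(0)-\pi_c(\tau_0)\big|\to0 .$$

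**Proposition 4.3 (Some candidate is nearly optimal).** *Let Assumption 3.2 hold and let $\epsilon>0$. Every sequence of designs has a subsequence along which, for some fixed candidate $c$,*
$$\pi_c(0)\le\alpha\quad\text{and}\quad\int\pi_c\,d\nu\ge\pi_n^*(f,\nu)-\epsilon .$$

See Appendices A.4 and A.5 for the proofs.

## 5 Distribution-free tests for linear hypotheses

### 5.1 Arbitrary designs

For an integer $K$, consider the supremum of $\sum_{c\le K}\mathfrak e_c$ over all designs with index at most $\eta$, all admissible choices of $g$, all centered error laws with fourth moment at most $K$, and all $|\tau_0|\le K$. By Proposition 4.2, this supremum tends to zero with $\eta$.

Let $K=K(\eta)$ be the largest integer not exceeding $1/\eta$ for which the supremum is at most $K^{-3}$, with $K=1$ if there is none. Then $K$ does not depend on $f$, and $K\to\infty$ as $\eta\to0$.

Combine the first $K$ candidates with weights summing to one:
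$$w_c\propto\exp\big\{K[\hat\pi_c-K(\hat\alpha_c-\alpha)_+]\big\},\qquad \hat t=\sum_{c\le K}w_c\,\hat t_{c,0}(0),\qquad\hat\alpha=\sum_{c\le K}w_c\hat\alpha_c .$$
The test rejects with probability
$$\phi^{(n)}=\begin{cases}\hat t\,\alpha/\hat\alpha&\text{if }\hat\alpha\ge\alpha,\\[2pt] 1-(1-\hat t)(1-\alpha)/(1-\hat\alpha)&\text{if }\hat\alpha<\alpha.\end{cases}$$

**Proposition 5.1 (Main result).** *(i) For every $n$, every design, and every exchangeable error distribution, $\phi^{(n)}$ has size exactly $\alpha$. Its power does not depend on $(\gamma_1,\gamma_2)$.*

*(ii) Under Assumption 3.1, for every $f$ satisfying Assumption 3.2,*
$$\int\mathrm E_{\tau,f}\,\phi^{(n)}\,\nu(d\tau)-\pi_n^*(f,\nu)\to0 .$$
*In particular, this holds for every sequence of designs with a fixed number of columns.*

See Appendix A.6 for the proof. Inverting the tests based on $Y-X\beta^0$ gives confidence regions for $\beta$ with exact coverage.

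### 5.2 A particular case: Noether designs

Suppose that $Z_1$ is empty, so that $B=U$, and that Noether's condition $\max_i|b_i|\to0$ holds. The oracle's model is then LAN, with central sequence $\Delta=\sum_ib_i\varphi(\varepsilon_i)'$. The locally asymptotically maximin test rejects when $\operatorname{tr}(\Delta\mathcal I^{-1}\Delta')>\chi^2_{qd;1-\alpha}$. Its limiting power is the *Fisher bound*
$$\pi_f(\tau)=\mathrm P\big\{\chi^2_{qd}(\operatorname{tr}\tau\mathcal I\tau')>\chi^2_{qd;1-\alpha}\big\},$$
where the argument of $\chi^2_{qd}$ is the noncentrality parameter.

A much simpler test attains this bound. Let $\boldsymbol\psi=(\psi_1,\dots,\psi_m)'$. Let $\hat C$ be the empirical covariance matrix of the $\boldsymbol\psi(R_i)$, and $\hat D$ the average of the $m\times d$ Jacobians $\nabla\boldsymbol\psi(R_i)$. Following the score-matching idea of Cox (1985), put
$$\hat\Theta=(\hat C+m^{-1}I)^{-1}\hat D,\qquad \hat{\mathcal I}=\hat\Theta'\hat C\hat\Theta,\qquad\hat\Delta_s=\sum_ib_i\,\boldsymbol\psi\big((g^{-s}R)_i\big)'\hat\Theta .$$
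Let $T_s=\hat\Delta_s-m^{-1}\sum_l\hat\Delta_l$ and $Q_s=\operatorname{tr}(T_s\hat{\mathcal I}^{+}T_s')$, where $^+$ is the Moore–Penrose inverse. Reject when $Q_0$ is among the $\alpha m$ largest of $Q_0,\dots,Q_{m-1}$, with the usual randomization at the critical value.

**Proposition 5.2.** *This test satisfies Proposition 5.1(i). Under Noether's condition and Assumptions 3.1 and 3.2, its power converges to $\pi_f(\tau)$ for every $\tau$.*

See Appendix A.7 for the proof.

### 5.3 Necessity of the leverage condition

The second term of $\eta$ cannot be dispensed with, even by tests that use $f$.

**Proposition 5.3.** *In the setting of Section 5.2, let $f$ be non-Gaussian with finite Fisher information. Suppose that some tests $\phi_n$ satisfy*
$$\limsup_n\sup_v\mathrm E_{0,v,f}\,\phi_n\le\alpha\quad\text{and}\quad\liminf_n\inf_v\mathrm E_{\tau,v,f}\,\phi_n\ge\pi_f(\tau)\ \text{ for all }\tau .$$
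*Then $\sum_i|b_i|^2h_i\to0$.*

See Appendix A.8 for the proof.

## 6 Conclusion and perspectives

In linear models of fixed dimension, neither exact validity nor ignorance of the error density has an asymptotic cost in power. This is true whatever the design, and whichever slopes are left unspecified.

The results have limitations. Our tests are randomized permutation tests, not functions of center-outward ranks. Their efficiency requires fourth moments, because we align by least squares, whereas HHH need no moment assumptions. The permutation $g$ comes from an existence theorem, $K(\eta)$ is not explicit, and we make no claim about power in small samples. We also leave open whether the number of unrestricted covariates in $Z_1$ may grow.

## Appendix: Proofs

### A.1 Proof of Proposition 2.1

We use the following consequence of Theorems 2.7, 3.4 and 4.1 and Lemma 3.5 of Marcus, Spielman and Srivastava (2018, numbering of the arXiv version). Let $S$ be a symmetric $n_0\times n_0$ matrix with $S\mathbf 1=0$, and let $\lambda_j$ be its eigenvalues on $\mathbf 1^\perp$. Let $\mathcal K(S)$ be the largest solution $x$ of $\sum_j(x-\lambda_j)^{-1}=n_0-1$. For any two such matrices, there is a permutation $\pi$ with
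$$\lambda_{\max}(S_1+\pi S_2\pi')\le\max\{0,\mathcal K(S_1)+\mathcal K(S_2)-1\}.$$

For a projection of rank $j\ge1$, substitution gives $\mathcal K=1+\{j/(n_0-1)\}^{1/2}$. Nonzero projections satisfy $\lambda_{\max}(P_1+P_2)=1+\|P_1P_2\|$. Hence, for two subspaces of $\mathbf 1^\perp$ with dimensions at most $j$, some permutation $\pi$ achieves
$$\|P_1\pi P_2\|\le2\{j/(n_0-1)\}^{1/2}.\tag{A.1}$$

Let $e=\dim\mathcal L$. The proposition is trivial if $e=0$ or $n<4m$. Otherwise put $n_0=\lfloor n/m\rfloor$, so that $n_0-1\ge n/(2m)$.

Split the rows at random into $m$ classes of size $n_0$ and fewer than $m$ leftover rows. Let $x^*$ be obtained from $x$ by averaging within each class, keeping the leftover entries. For $x\perp\mathbf 1$, the variance formula for sampling without replacement gives $\mathrm E|x^*|^2\le2m|x|^2/n$. Summing over an orthonormal basis of $\mathcal L$, we find a split for which
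$$|x^*|^2\le(2me/n)|x|^2\quad\text{for all }x\in\mathcal L .$$

The restrictions of $x-x^*$ to class $l$ form a space $\mathcal L_l$ of centered vectors, of dimension at most $e$. Number the rows of each class from $1$ to $n_0$, one class after another. By (A.1), this can be done so that, as subspaces of $\mathbb R^{n_0}$,
$$\|P_{\mathcal L_l}P_{\mathcal L_0+\dots+\mathcal L_{l-1}}\|\le2\sqrt2\,m(e/n)^{1/2}.$$

Let $g$ send row $i$ of class $l$ to row $i$ of class $l+1$ modulo $m$, and fix the leftover rows. The projection $x\mapsto x^*$ commutes with $g$. Cauchy–Schwarz over the classes therefore gives, for $0<s<m$,
$$|x'g^sy|\le\{2\sqrt2\,m(e/n)^{1/2}+2me/n\}|x||y|\le5m(e/n)^{1/2}|x||y|.\qquad\square$$

### A.2 Proof of Proposition 3.1

(i) The space $W$ contains the nuisance columns, and $gW=W$. Under $H_0$, therefore, $gR=Ng\varepsilon$ has the same law as $R=N\varepsilon$. Averaging over the powers of $g$ gives $\mathrm E\phi(R)=\alpha$.

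(ii) Let $\eta\le1$. Since $\sum_i\ell_i=r$, we have $|A|\le n\eta^{1/2}$ and $\dim\mathcal L\le3n\eta^{1/2}$. The constant in Proposition 2.1 is thus at most $\rho:=9m\eta^{1/4}$, which is negligible. In particular, $|B'g^sB|\le k\rho$ for $0<s<m$.

Let $x=(|b_i|)_{i\le n}$, and let $y$ equal $g^sx$ on $A$ and zero elsewhere. Splitting $x$ and $y$ into constant and centered parts gives
$$|y|^2=y'g^sx\le(\eta^{1/4}+\rho)\,k^{1/2}|y| .$$
Separating the rows with $g^s(i)\in A$ from the others, we obtain
$$\sum_i|b_i|^2\ell_{g^s(i)}\le k(\eta^{1/4}+\rho)^2+k\eta^{1/2},\qquad 0<s<m.\tag{A.2}$$
Since $|b_i|^2\le\ell_i$, it follows that $\varrho$ is negligible.

Let $F_0$ and $F_1$ be orthonormal bases of $\operatorname{col}Z_2$ and of $\operatorname{col}(Z_1,Z_2)\cap\mathbf 1^\perp$. Put $F=(F_0,gF_1,\dots,g^{m-1}F_1)$. Proposition 2.1 gives $\|F'F-I\|\le m\rho$ and $\|B'F\|\le m^{1/2}\rho$.

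The columns of $MF$ span the range of $P$, and $F'MF\succeq I/2$ for small $\eta$. Consequently,
$$|Px|^2\le2|F'Mx|^2\le4|F'x|^2+4m\rho^2|x|^2\quad\text{for all }x .$$
Taking for $x$ the columns of $B$ shows that $|PB|^2\le8km\rho^2$. Taking $x=e_i$ gives
$$P_{ii}\le4h_i+4\sum_{0<s<m}\ell_{g^s(i)}+4m\rho^2 .$$
By (A.2) and the definition of $\eta$, $\omega$ is negligible. $\square$

### A.3 Proof of Proposition 4.1

Both $\sum_ia_i^2P_{ii}$ and $|Pa|^2$ are at most $\omega$. Put $\delta=P\varepsilon$, so that $\mathrm E|\delta_i|^2\le CP_{ii}$, and let
$$G_\mu=S(N\varepsilon+\mu)-S(M\varepsilon+\mu).$$
The bound on second derivatives gives $|G_\mu-G_0|\le\sum_i|a_i||\mu_i||\delta_i|$. Hence $\mathrm E(G_\mu-G_0)^2\le C|\mu|^2\omega$. Taking $\mathfrak d=\mathrm EG_0$, it remains to show that $G=G_0$ has variance at most $C\omega$.

*The gradient.* Let $x=M\varepsilon$, and write $[y_i]$ for the matrix with rows $y_i$. As a function of $\varepsilon$,
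$$\nabla G=N\big[a_i\{\nabla\psi(x_i-\delta_i)-\nabla\psi(x_i)\}\big]-P\big[a_i\nabla\psi(x_i)\big].$$
The first term has squared norm at most $\sum_ia_i^2|\delta_i|^2$. Replacing $x_i$ by $\varepsilon_i$ in the second term changes it by at most
$$\sum_i|a_i|\,|x_i-\varepsilon_i|\,P_{ii}^{1/2}\le|B_1'\varepsilon|\,\omega^{1/2}.$$
By independence, $\mathrm E|P[a_i\nabla\psi(\varepsilon_i)]|^2\le|Pa|^2+\sum_ia_i^2P_{ii}$. Altogether, $\mathrm E|\nabla G|^2\le C\omega$.

*Variation of the gradient.* Let $\varepsilon^{j,z}$ be $\varepsilon$ with row $j$ replaced by $z$. Put $x^0=M\varepsilon^{j,0}$ and $\delta^0=P\varepsilon^{j,0}$, and let $D(x,h)=\nabla\psi(x+h)-\nabla\psi(x)$. The gradient $\partial_jG$ with respect to row $j$ satisfies
$$\partial_jG(\varepsilon^{j,z})-\partial_jG(\varepsilon^{j,0})=\sum_ia_i\{N_{ij}D(x_i^0-\delta_i^0,N_{ij}z)-M_{ij}D(x_i^0,M_{ij}z)\}.$$
The function $D$ is bounded by $|h|$, is $1$-Lipschitz in $h$, and is $|h|$-Lipschitz in $x$. The right-hand side therefore has norm at most $|z|\Gamma_j$, where
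$$\Gamma_j=\sum_i|a_i|\big\{|P_{ij}|(|N_{ij}|+|M_{ij}|)+M_{ij}^2|\delta_i^0|\big\}.$$
This variable is independent of $\varepsilon_j$. The columns of $M$ and $N$ have norm at most one, so Cauchy–Schwarz gives
$$\Gamma_j^2\le8\sum_ia_i^2P_{ij}^2+2\sum_ia_i^2M_{ij}^2|\delta_i^0|^2 .$$
Since $\mathrm E|\delta_i^0|^2\le CP_{ii}$, we get $\sum_j\mathrm E\Gamma_j^2\le C\omega$.

*The variance.* The Efron–Stein inequality (Boucheron, Lugosi and Massart, 2013, Theorem 3.1) gives $\operatorname{Var}G\le\sum_j\mathrm E\{G(\varepsilon)-G(\varepsilon^{j,0})\}^2$. Moreover,
$$|G(\varepsilon)-G(\varepsilon^{j,0})|\le|\varepsilon_j||\partial_jG(\varepsilon^{j,0})|+|\varepsilon_j|^2\Gamma_j,\qquad|\partial_jG(\varepsilon^{j,0})|\le|\partial_jG(\varepsilon)|+|\varepsilon_j|\Gamma_j .$$
In the first inequality, $\varepsilon_j$ is independent of the other factors. Thus
$$\operatorname{Var}G\le C\Big(\mathrm E|\nabla G|^2+\sum_j\mathrm E\Gamma_j^2\Big)\le C\omega.\qquad\square$$

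### A.4 Proof of Proposition 4.2

Write $\Psi=\Psi_J$ and $\varepsilon^s=g^{-s}\varepsilon$. Each $\varepsilon^s$ has the law of $\varepsilon$. Remainders $o(1)$ are in $L^1$, uniformly in $s$.

*Step 1: alignment.* We have $g^{-s}R=N\varepsilon^s+g^{-s}(U-PU)\tau_0$, and $|PU|\to0$. Proposition 4.1 and the Lipschitz property give, for each fixed $\theta$,
$$\Psi(g^{-s}R+B\theta)=\Psi(M\varepsilon^s+B\theta+g^{-s}U\tau_0)+\mathfrak d+o(1).\tag{A.3}$$
The vector $\mathfrak d$ depends on neither $s$ nor $\theta$.

*Step 2: for $s\ne0$, the term $\mu=g^{-s}U\tau_0$ can be dropped from (A.3).* Put $x=M\varepsilon^s+B\theta$, so that $|x-\varepsilon^s|$ is bounded in $L^2$. Since $\sum_i|b_i|^2|\mu_i|^2=O(\varrho)$, Taylor's formula and Cauchy–Schwarz give
$$\sum_ib_i\{\psi_j(x_i+\mu_i)-\psi_j(x_i)\}=\sum_ib_i\nabla\psi_j(\varepsilon_i^s)'\mu_i+O\big(\varrho^{1/2}(|\mu|+|x-\varepsilon^s|)\big).$$
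The sum on the right has mean $B'g^{-s}U\tau_0\,\mathrm E\nabla\psi_j(\varepsilon_1)=O(\varrho^{1/2})$ and variance $O(\varrho)$. The single-row components of $\Psi$ change by at most $|b_i||\mu_i|=O(\varrho^{1/2})$.

*Step 3: the shifts are pairwise asymptotically independent.* Let
$$\mathcal S(\varepsilon)=\big(B_1'\varepsilon,\ \theta\mapsto\Psi(\varepsilon+B\theta)\big).$$
By the Lipschitz property, these random elements are tight for locally uniform convergence. We claim that, for any sequence $s=s_n$ with $0<s<m$, every joint limit of $\mathcal S(\varepsilon)$ and $\mathcal S(\varepsilon^s)$ has independent components.

It suffices to consider finitely many values of $\theta$. The means are bounded. After centering, the two vectors are sums of functions of the individual $\varepsilon_i$. Their terms have $L^4$ norms $O(|b_i|)$ and $O(|b_i^*|)$ respectively, where $b_i^*=b_{g^{-s}(i)}$.

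Choose $\kappa\to0$ with $\varrho/\kappa^4\to0$. Put $\mathcal H=\{i:|b_i|>\kappa\}$ and $\mathcal H^*=\{i:|b_i^*|>\kappa\}$. These sets are eventually disjoint. Since $\sum_{\mathcal H^*}|b_i|^2\le\varrho/\kappa^2$, the rows in $\mathcal H^*$ contribute $o_{\mathrm P}(1)$ to the first sum. Likewise, those in $\mathcal H$ contribute $o_{\mathrm P}(1)$ to the second.

On the remaining rows, the single-row components and the effect of $\theta$ on the centered sums are $O(\kappa)$ in $L^2$. Up to such terms, the sums are linear images of $\sum b_i\otimes\xi(\varepsilon_i)$ and $\sum b_i^*\otimes\xi(\varepsilon_i)$, where $\xi$ collects the centered $\psi_j$ and the coordinates. Lyapunov's condition holds. The cross-covariance tends to zero, because
$$\Big|\sum_{i\notin\mathcal H\cup\mathcal H^*}b_ib_i^{*\prime}\Big|\le\varrho^{1/2}+(2k\varrho)^{1/2}/\kappa .$$
The contributions of $\mathcal H$, of $\mathcal H^*$, and of the remaining rows are independent. This proves the claim.

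*Step 4: conclusion.* By Step 3 and Chebyshev's inequality, the average over $s$ of a bounded continuous function of $\mathcal S(\varepsilon^s)$ differs from its mean by $o(1)$.

The vector $\Psi(M\varepsilon)$ is a continuous function of $\mathcal S(\varepsilon)$ and is bounded in $L^2$. By truncation, the same conclusion holds for it. Steps 1 and 2 then give $\bar\Psi_J=z_J+\mathfrak d+o(1)$, since the term $\tau_0$ at $s=0$ contributes only $O(1/m)$.

The bias $\mathfrak d$ thus cancels. Dominated convergence in $\zeta$ yields, for each $\tau$,
$$\hat t_{c,s}(\tau)=t_c\big(M\varepsilon^s+U\tau+1_{\{s=0\}}U\tau_0,\ z_J\big)+o(1).$$
Taking $s=0$ and $\tau=0$ handles the last term of $\mathfrak e_c$.

For the other two terms, pass to a subsequence along which the bounded sequence $z_J$ converges. The quantity $t_c(M\varepsilon+U\tau,z)$ is a bounded continuous function of $\mathcal S(\varepsilon)$, and is Lipschitz in $z$. Average over $s$, then integrate over $\nu$. $\square$

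### A.5 Proof of Proposition 4.3

Let $\phi_n$ be an oracle test whose value is within $\epsilon$ of $\pi_n^*$. Write $\mathrm P_\theta$ for the law of $\varepsilon+B\theta$. It is enough to prove the result with $\epsilon$ replaced by a constant multiple.

*Step 1: reduction to finitely many parameter values.* We have $M\varepsilon+B_1\zeta=\varepsilon+B_1(\zeta-B_1'\varepsilon)$. Translating $\mathcal N_\sigma$ by $x$ changes it by at most $|x|/\sigma$ in total variation. We can therefore fix $\sigma$ so large that, for all $n$, $J$, $\Xi$ and $\tau$,
$$\Big|\pi_c(\tau)-\int\mathrm E_{\tau,\zeta}\,\Xi(\Psi_J-z_J)\,\mathcal N_\sigma(d\zeta)\Big|\le\epsilon .$$

Choose a compact set carrying mass at least $1-\epsilon$ under both $\delta_0\otimes\mathcal N_\sigma$ and $\nu\otimes\mathcal N_\sigma$. The usual Hellinger bound gives $\|\mathrm P_\theta-\mathrm P_{\tilde\theta}\|_{L^1}\le\|\mathcal I\|^{1/2}|\theta-\tilde\theta|$. So there is a finite set $\Theta$, independent of $n$, that approximates this compact set to within $\epsilon$ in total variation.

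It suffices to find $J$, a continuous $[0,1]$-valued function $\Xi$, and a subsequence along which
$$|\mathrm E_\theta\,\Xi(\Psi_J-z_J)-\mathrm E_\theta\,\phi_n|\le C\epsilon,\qquad\theta\in\Theta.\tag{A.4}$$
Indeed, $\Psi_J-z_J$ is tight, so $\Xi$ can be approximated within the countable family. Multiplying it beforehand by $1-O(\epsilon)$ ensures that $\pi_c(0)\le\alpha$.

*Step 2: approximate sufficiency.* We use the classical LAN expansion (Hájek and Šidák, 1967, Chapter VI; HHH, Proposition 4.1). If $|\mu|$ is bounded and $\max_i|\mu_i|\to0$, then
$$\log\prod_i\frac{f(\varepsilon_i-\mu_i)}{f(\varepsilon_i)}=\Lambda_\mu+o_{\mathrm P}(1),\qquad\Lambda_\mu=\sum_i\mu_i'\varphi(\varepsilon_i)-\tfrac12\sum_i\mu_i'\mathcal I\mu_i .$$
All limits in law of $e^{\Lambda_\mu}$ are lognormal with mean one and bounded variance. Arguing along sequences, we find constants $C_0$ and $\kappa>0$, depending on the bound for $|\mu|$, with the following property. Whenever $\max_i|\mu_i|\le\kappa$, the density $\prod_if(y_i-\mu_i)$ is within $\epsilon$ in $L^1$ of $\min(C_0,e^{\Lambda_\mu})\prod_if(y_i)$.

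The map $x\mapsto\min(C_0,e^x)$ is Lipschitz. At a further cost $\epsilon$, we may therefore replace $\varphi$ in $\Lambda_\mu$ by a centered finite linear combination of the $\psi_j$.

Pass to a subsequence along which $b_i\to\bar b_i$ for each $i$. Since $|b_i|^2\le k/i$, there is a fixed finite set $\mathcal H$ with $\bar b_i\ne0$ for $i\in\mathcal H$, such that eventually $|\theta'b_i|\le\kappa$ for all $i\notin\mathcal H$ and $\theta\in\Theta$. Apply the preceding approximation to the rows outside $\mathcal H$.

For the rows in $\mathcal H$, the density $\prod_{\mathcal H}f(y_i-\theta'b_i)$ converges in $L^1$. It is therefore eventually within $\epsilon/C_0$ of the standard Gaussian density times a fixed continuous function with compact support.

Let $\mathrm Q$ be the law under which the rows are independent, standard Gaussian in $\mathcal H$, and of density $f$ elsewhere. For large $J$, the arctangents of the rows in $\mathcal H$ are linear functions of $\Psi_J$. The modified $\Lambda_\mu$, computed from the other rows, is an affine function of $\Psi_J$. In both cases the coefficients converge, and $\Psi_J$ is tight under $\mathrm Q$. Hence there are bounded continuous functions $D_\theta$, independent of $n$, with
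$$\limsup_n\|\mathrm P_\theta-D_\theta(\Psi_J)\,\mathrm Q\|_{L^1}\le3\epsilon,\qquad\theta\in\Theta.\tag{A.5}$$

*Step 3: choice of $\Xi$.* Along a further subsequence, $z_J\to z$, and $(\phi_n,\Psi_J)$ converges in law under $\mathrm Q$ to some $(\Phi,\Psi_\infty)$. Choose a continuous $[0,1]$-valued function $\Xi_0$ with
$$\mathrm E\big|\Xi_0(\Psi_\infty)-\mathrm E[\Phi\mid\Psi_\infty]\big|\cdot\max_{\theta\in\Theta}\|D_\theta\|_\infty\le\epsilon .$$
By (A.5), $|\mathrm E_\theta\,\Xi_0(\Psi_J)-\mathrm E_\theta\,\phi_n|\le7\epsilon+o(1)$. Thus $\Xi=\Xi_0(\cdot+z)$ satisfies (A.4). $\square$

### A.6 Proof of Proposition 5.1

(i) Replacing $R$ by $gR$ permutes the index $s$ cyclically. It leaves $\bar\Psi_J$, the weights $w_c$, and $\hat\alpha$ unchanged. The average of $\hat t$ over the $m$ shifts is $\hat\alpha$, so the average of $\phi^{(n)}$ is $\alpha$. Proposition 3.1(i) applies.

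(ii) By (i), $\phi^{(n)}$ is among the tests available to the oracle. Its weighted average power is therefore at most $\pi_n^*$.

For the reverse inequality, put
$$u_c=\int\pi_c\,d\nu-K(\pi_c(0)-\alpha)_+,\qquad w_c^*\propto e^{Ku_c},\quad c\le K ,$$
with the $w_c^*$ summing to one. These weights are deterministic and do not depend on the true value $\tau_0$. Since their entropy is at most $\log K$,
$$\sum_cw_c^*u_c\ge\max_{c\le K}u_c-K^{-1}\log K .$$

The first candidate has $u_1=0$, so $\sum_cw_c^*\pi_c(0)\le\alpha+2/K$. By Proposition 4.3 and $K\to\infty$, we also have $\max_{c\le K}u_c\ge\pi_n^*-o(1)$. Hence
$$\sum_cw_c^*\int\pi_c\,d\nu\ge\pi_n^*-o(1).\tag{A.6}$$

Fix $\tau_0$. Eventually $K$ exceeds both $|\tau_0|$ and $\mathrm E|\varepsilon_1|^4$, and then $\sum_{c\le K}\mathfrak e_c\le K^{-3}$. Normalized exponential weights are $2$-Lipschitz from $\ell^\infty$ to $\ell^1$ in their exponents. Therefore $\mathrm E\sum_c|w_c-w_c^*|\le2/K$, and it follows that
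$$\mathrm E_{\tau_0}\hat t=\sum_cw_c^*\pi_c(\tau_0)+o(1),\qquad\hat\alpha\le\alpha+o_{\mathrm P}(1).$$
Since $\phi^{(n)}\ge\hat t\min(1,\alpha/\hat\alpha)$, we obtain $\mathrm E_{\tau_0}\phi^{(n)}\ge\sum_cw_c^*\pi_c(\tau_0)-o(1)$. Integrate over $\nu$ by dominated convergence and apply (A.6). $\square$

### A.7 Proof of Proposition 5.2

Exactness follows from Proposition 3.1(i). For the power, first let $\tau=0$, and note that $M=I$.

Put $C_m=\operatorname{Cov}\boldsymbol\psi(\varepsilon_1)$ and $D_m=\mathrm E\nabla\boldsymbol\psi(\varepsilon_1)$. Integration by parts gives $D_m=\mathrm E\,\boldsymbol\psi\varphi'$. Hence $\Theta_m=(C_m+m^{-1}I)^{-1}D_m$ minimizes
$$\mathrm E|\varphi-\Theta'(\boldsymbol\psi-\mathrm E\boldsymbol\psi)|^2+|\Theta|^2/m .$$
The minimum tends to zero, by density of the span of the $\psi_j$. Thus $\Theta_m'(\boldsymbol\psi-\mathrm E\boldsymbol\psi)\to\varphi$ in $L^2(f)$.

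We have $n^{-1}\mathrm E|R-\varepsilon|^2=O(mr/n)$. So $\hat C-C_m$, $\hat D-D_m$ and $\hat\Theta-\Theta_m$ are negligible in probability, and $\hat{\mathcal I}\to\mathcal I$ in probability.

Let $\tilde U=U-m^{-1}\sum_sg^sU$, with rows $\tilde b_i$. Then $\tilde U'\mathbf 1=0$, and $|\tilde U-U|\to0$ by Proposition 3.1(ii). Apply Proposition 4.1 to each shift and each of $\psi_1,\dots,\psi_m$. The biases cancel in $T_0$, and the remainders are negligible. Therefore
$$T_0=\sum_i\tilde b_i\boldsymbol\psi(\varepsilon_i)'\Theta_m+o_{\mathrm P}(1)=\Delta+o_{\mathrm P}(1).$$
By symmetry, the same representation holds uniformly in $s$ for $T_s$, with $g^{-s}\varepsilon$ in place of $\varepsilon$.

Since $U'g^sU\to0$ for $s\ne0$, Lindeberg's theorem shows that $Q_0$ and $Q_s$ are asymptotically independent $\chi^2_{qd}$ variables, uniformly in $s\ne0$. As in Hoeffding (1952), Chebyshev's inequality implies that the empirical distribution of the $Q_s$ converges in probability to $\chi^2_{qd}$.

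The test thus differs from the oracle's chi-square test by $o_{\mathrm P}(1)$. Contiguity and Le Cam's third lemma complete the proof. $\square$

### A.8 Proof of Proposition 5.3

Suppose that, along a subsequence, $\sum_iu_i^2h_i\to\lambda>0$ for some column $u$ of $U$. We pass to further subsequences freely. By the Hunt–Stein theorem (Lehmann and Romano, 2005, Section 8.5), we may take $\phi_n$ invariant under translations by $v$.

*Step 1: an efficient test is equivalent to the chi-square test $\phi^*$.* Fix $\tau$, and let $(\phi_n(\varepsilon+U\tau),\Delta)$ converge in law to $(\Phi,\Delta_\infty)$. By LAN, $\mathrm E[\Phi\mid\Delta_\infty]$, viewed as a function of $\Delta_\infty+\tau\mathcal I$, is a level-$\alpha$ test in the Gaussian shift experiment. Its power is at least $\pi_f$.

The test $\phi^*$ is the unique most powerful test against the uniform mixture of $t\mathcal I^{-1/2}$ over $|t|=1$. So the two tests coincide. Since $\phi^*$ is an indicator,
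$$\phi_n(\varepsilon+U\tau)-\phi^*(\Delta+\tau\mathcal I)\to0\quad\text{in probability}.\tag{A.7}$$

*Step 2: a consequence of non-Gaussianity.* There is a field $a=a_0-\mathrm Ea_0(\varepsilon_1)$, with $a_0\in C_c^\infty(\mathbb R^d;\mathbb R^d)$, such that $w=\varphi'a-\operatorname{div}a$ satisfies $\mathrm E\,w\varphi\ne0$.

Suppose not. Then $\nabla^2f=(\varphi\varphi'-\mathcal I)f$ in the sense of distributions. For $t>0$, this gives
$$\nabla^2\log(f+t)=\frac{tf}{(f+t)^2}\,\varphi\varphi'-\frac f{f+t}\,\mathcal I\succeq-\mathcal I .$$
So $\log f(y)+y'\mathcal Iy/2$ is a decreasing limit of finite convex functions. It is not identically $-\infty$, and is therefore finite and continuous. Letting $t\to0$ in the display gives $\nabla^2\log f=-\mathcal I$. Then $f$ is Gaussian, a contradiction.

*Step 3: a variable orthogonal to all invariant tests.* Let $H=P_{\operatorname{col}Z_2}$, and put
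$$L_n=\sum_ih_iu_iw(\varepsilon_i),\qquad O_n=\sum_{i\ne j}H_{ij}u_j\,\varphi(\varepsilon_i)'a(\varepsilon_j).$$
Both are centered and bounded in $L^2$. Let $p(y)=\prod_if(y_i)$ and $\xi(y)=H[u_ia(y_i)]$. Then $(L_n+O_n)p=-\operatorname{div}(p\xi)$, and the columns of $\xi$ lie in $\operatorname{col}Z_2$. Integrating along these directions gives
$$\mathrm E\big[\phi_n(\varepsilon+U\tau)(L_n+O_n)\big]=0.\tag{A.8}$$

For a fixed matrix $t$, independence gives
$$\mathrm E\big[O_ne^{\mathrm i\operatorname{tr}t'\Delta}\big]=\mathrm E\big[e^{\mathrm i\operatorname{tr}t'\Delta}\big]\sum_{i\ne j}H_{ij}u_j\,x_i'y_j ,$$
where $|x_i|+|y_i|=O(|b_i|)$. The off-diagonal part of $H$ has norm at most one, so this expression is $O(\max_j|u_j|)=o(1)$. Every limit of $O_n$ thus has conditional mean zero given $\Delta_\infty$.

By Lindeberg's theorem, $(\Delta,L_n)$ has a Gaussian limit $(\Delta_\infty,L)$, with cross-covariance
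$$\Gamma=\Big(\lim_n\sum_ih_iu_ib_i\Big)(\mathrm E\,w\varphi)'.$$
This matrix is nonzero, because $\lambda>0$. Combining (A.7), (A.8) and Gaussian integration by parts, we get, for every $\tau$,
$$0=\mathrm E\big[\phi^*(\Delta_\infty+\tau\mathcal I)L\big]=\frac d{ds}\,\pi_f(\tau+s\Gamma\mathcal I^{-1})\Big|_{s=0}.$$
For $\tau=\Gamma\mathcal I^{-1}$, this derivative is strictly positive. The contradiction proves the proposition. $\square$
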